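\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{aadef}[thm]{Definition}
\newtheorem{alem}[thm]{Lemma}
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{arem}[thm]{Remark}
\newenvironment{adem}[1][]{\par\medskip\noindent{\bf Proof #1: }}{\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\R}{{\mathbb R}}

\title{The best constant from the Poincar\'e inequality to the transport-chi-square inequality lies between $1.36$ and $1.375$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that, in any dimension, the Poincar\'e inequality with constant $C$ implies the transport-chi-square inequality with constant $\frac{11}{8}C$, and that the factor $\frac{11}8=1.375$ cannot be replaced by $1.36$, even on the real line. As a consequence, the transport-chi-square inequality tensorizes up to the factor $\frac{11}8$.
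\end{abstract}

For probability measures $\mu,\nu$ on $\R^d$, let
$$W_2^2(\mu,\nu)=\inf_\pi\int|x-y|^2d\pi(x,y),\qquad \chi_2^2(\nu|\mu)=\int\Big(\frac{d\nu}{d\mu}-1\Big)^2d\mu,$$
where $\pi$ runs over the couplings of $\mu$ and $\nu$, and $\chi_2^2(\nu|\mu)=+\infty$ unless $\nu\ll\mu$.

\begin{aadef}
We say that $\mu$ satisfies
\begin{description}
\item[the Poincar\'e inequality] ${\cal P}(C)$ if ${\rm Var}_\mu(\varphi)\le C\int|\nabla\varphi|^2d\mu$ for every $C^1$ function $\varphi$ with bounded gradient,
\item[the transport-chi-square inequality] ${\cal T}_\chi(C)$ if $W_2^2(\mu,\nu)\le C\chi_2^2(\nu|\mu)$ for every probability measure $\nu$.
\end{description}
We denote by $K_d$ the smallest number such that ${\cal P}(C)\Rightarrow{\cal T}_\chi(K_dC)$ on $\R^d$.
\end{aadef}

Jourdain \cite{jou} proved that ${\cal T}_\chi(C)\Rightarrow{\cal P}(C)$ for all $d$, and that $K_1\le32$. Related inequalities for R\'enyi--Tsallis divergences were studied by Ding \cite{ding}. Ledoux \cite{led} obtained $K_d\le4$ for all $d$, a bound which also follows from Peyre's comparison of $W_2$ with the $\dot H^{-1}$ norm \cite{pey}. The best published bound that we know of is $K_d\le 2$, due to Liu \cite{liu}.

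We determine $K_d$ up to about one percent. Following Bobkov, Gentil and Ledoux \cite{bgl}, and like \cite{led,liu}, we work with the Hamilton--Jacobi semigroup. However, we apply the Poincar\'e inequality only once, to a test function whose value at $x$ depends on the whole trajectory of the semigroup at $x$. This reduces the upper bound to an inequality for increasing functions on $[0,1]$.

\section{Main results}

\begin{thm}\label{main}
For all $d\ge1$, ${\cal P}(C)\Rightarrow{\cal T}_\chi(\frac{11}8C)$. Moreover, there are probability measures $\mu,\nu$ on $\R$ such that $\mu$ satisfies ${\cal P}(1)$ and $W_2^2(\mu,\nu)>1.36\,\chi_2^2(\nu|\mu)$. Hence
$$\forall d\ge1,\qquad 1.36<K_d\le1.375 .$$
\end{thm}

Our second result, proved in Section \ref{stens}, concerns product measures.

\begin{thm}\label{tens}
If $\mu_i$ satisfies ${\cal T}_\chi(C_i)$ on $\R^{d_i}$ for $1\le i\le n$, then $\mu_1\otimes\dots\otimes\mu_n$ satisfies ${\cal T}_\chi(\frac{11}8\max_iC_i)$.
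\end{thm}

\begin{arem}
The tensorization constant of \cite{jou} grows with the dimensions, and \cite{liu} gives $2\max_iC_i$. We have not been able to find the exact value of $K_d$. The explicit functions used below are fitted to approximate solutions of differential equations. The decimals which define them are exact, and the proofs only use the stated polynomial inequalities.
\end{arem}

Theorem \ref{main} rests on two propositions, proved in Sections \ref{spath} and \ref{sweight}. We set $K=\frac{11}8$ and
$$U(v)=\begin{cases}v-\frac{v^2}2&\mbox{if }v\le1\\ \frac12&\mbox{if }v\ge1\end{cases},\qquad
\alpha(r)=\begin{cases}r^2-\frac23r^3&\mbox{if }0\le r\le1\\ \frac13&\mbox{if }r\ge1\end{cases}.$$
A {\it path} is a nondecreasing Lipschitz function $V:[0,1]\to[0,\infty)$. With a path we associate
$$m=\int_0^1\frac{\alpha(tV_t)}{t^2}dt,\qquad p=\int_0^1V_t(1-tV_t)^+\sqrt{2\dot V_t}\,dt .$$
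Note that $m$ increases with $V$, and that $m=\frac23$ when $V\equiv1$.

\begin{aprop}\label{path}
There is a continuous, nondecreasing, piecewise $C^1$ function $\Psi$ on $[0,\infty)$, vanishing only at $0$, with $\Psi(\frac23)\ge1$ and $n\mapsto\sqrt{\Psi(n^2)}$ locally Lipschitz, which has the following property. Let ${\cal E}(V)=\frac{\Psi'(m)^2p^2}{K\Psi(m)}$, where $\Psi'$ is the larger one-sided derivative and ${\cal E}(V)=0$ if $m=0$. Then, for every path,
\begin{align}
{\cal E}(V)&\le\Psi(m)+2U(V_1)-2V_0,\label{pa}\\
{\cal E}(V)&\le2(V_1-V_0)\qquad\mbox{if }V_1\le1.\label{pb}
\end{align}
\end{aprop}

\begin{aprop}\label{weight}
Let $f(x)=(1-\frac{35}{68}x^2)^+$. There is a positive function $\rho$ on $(0,\infty)$ with $\int_0^\infty x^2\rho\,dx<\infty$ such that
\begin{equation}\label{hardy}
\int_a^\infty(\varphi-\varphi(a))^2\rho\,dx\le\int_a^\infty\varphi'^2\rho\,dx
\end{equation}
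for all $a>0$ and all $C^1$ functions $\varphi$, and
\begin{equation}\label{neg}
\int_0^\infty R_0\,\rho\,dx<0,\quad\mbox{where }R_0(x)=\tfrac75x^2f(x)+1.36(1-f(x))^2-\tfrac7{12}x^2.
\end{equation}
\end{aprop}

\begin{adem}[of Theorem \ref{main}]
We start with the implication. As in \cite{jou}, we convolve $\mu$ and $\nu$ with a Gaussian law of covariance $\varepsilon I$. This changes ${\cal P}(C)$ into ${\cal P}(C+\varepsilon)$ and does not increase $\chi_2^2$, while $W_2$ is weakly lower semicontinuous. So we may assume that $\mu$ has a density. The Poincar\'e inequality then extends to Lipschitz functions. After a dilation, $\mu$ satisfies ${\cal P}(1/K)$, and we have to prove that $W_2^2(\mu,\nu)\le\chi_2^2(\nu|\mu)$.

Let $h$ be bounded and Lipschitz, let $c\in[\inf h-1,\sup h]$, and set
$$v_1=h-c,\qquad v_t(x)=\inf_y\Big(v_1(y)+\frac{|x-y|^2}{2(1-t)}\Big)\quad\mbox{for }0\le t<1.$$
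The function $v$ is bounded, Lipschitz in $(t,x)$, nondecreasing in $t$, and satisfies $\dot v_t=\frac12|\nabla v_t|^2$ a.e.\ (\cite{eva}, Section 3.3). By Kantorovich duality \cite{vil}, $W_2^2(\mu,\nu)$ is the supremum over $h$ of $2\int v_0d\mu-2\int v_1d\nu$, a quantity which does not depend on $c$. Since $2gv+(g-1)^2\ge2U(v)$ for all $g\ge0$ and $v\in\R$,
$$2\int v_0d\mu-2\int v_1d\nu\le\chi_2^2(\nu|\mu)-\int R\,d\mu,\qquad R=2U(v_1)-2v_0 .$$
It is therefore enough to find $c$ such that $\int R\,d\mu\ge0$.

For $0\le w\le\sup h-\inf h$, consider the path $V^w_t(x)=(v_t(x)+w)^+/(1+w)$, the associated number $m^w(x)$, and
$$\psi^w(x)=(1+w)\sqrt{\Psi(m^w(x))}-w,\qquad\psi(x)=\min_w\psi^w(x).$$
As $\sqrt\alpha$ is $1$-Lipschitz, $\sqrt m$ is a $1$-Lipschitz function of $V\in L^2[0,1]$. Hence $\psi$ is bounded and Lipschitz in $(x,c)$. Taking $w=-v_1(x)$, we see that
\begin{equation}\label{below}
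v_1(x)\le0\ \Rightarrow\ \psi(x)\le v_1(x).
\end{equation}
In particular, $\psi\le0$ when $c=\sup h$. When $c=\inf h-1$, we have $V^w\ge1$ and $m^w\ge\frac23$, so that $\psi\ge1$. We may thus choose $c$ such that $\int\psi\,d\mu=0$. Then ${\cal P}(1/K)$ gives $\int R\,d\mu\ge0$, provided that
\begin{equation}\label{point}
\frac1K|\nabla\psi|^2\le\psi^2+R\quad\mbox{a.e.}
\end{equation}

To prove \eqref{point}, fix a point $x$ at which $\psi$ is differentiable and at which, for a.e.\ $t$, $v$ is differentiable and $\dot v_t=\frac12|\nabla v_t|^2$. Let $w$ be a minimizer at $x$. Write
$$\kappa=1+w,\quad V=V^w(x),\quad m=m^w(x),\quad q=\sqrt{\Psi(m)},\quad F=(1-V_1)^+ .$$
By dominated convergence, $\nabla m^w(x)=\frac2\kappa\int_0^1V_t(1-tV_t)^+\nabla v_t(x)dt$, and $|\nabla v_t(x)|^2=2\kappa\dot V_t$ when $V_t>0$. So $|\nabla m^w(x)|\le2p/\sqrt\kappa$. Since $\psi\le\psi^w$ with equality at $x$, we obtain
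\begin{equation}\label{grad}
\frac1K|\nabla\psi(x)|^2\le\kappa\,{\cal E}(V).
\end{equation}
This also holds when $m=0$. In that case, for a.e.\ $t$, either $v_t(x)+w<0$, or $v_t(x)+w=0$ and $\dot v_t(x)=0$. Thus $\|V^w(x')\|_{L^2}=o(|x'-x|)$ and $\nabla\psi(x)=0$.

We have $v_1(x)+w\ge0$, since otherwise $\psi(x)=-w>v_1(x)$, against \eqref{below}. Hence $2U(v_1)=1-\kappa^2F^2$ at $x$. As $v_0\le\kappa V_0-w$ and $\psi=1-\kappa(1-q)$ at $x$,
$$\psi^2+R\ge\kappa\Big[2(q-V_0)+\kappa\big((1-q)^2-F^2\big)\Big].$$
By \eqref{grad}, it remains to check that the bracket is at least ${\cal E}(V)$. If $(1-q)^2\ge F^2$, this follows from \eqref{pa}, which reads ${\cal E}(V)\le2(q-V_0)+(1-q)^2-F^2$. Otherwise $V_1<1$ and $q>V_1$. Then $\psi-v_1=\kappa(q-V_1)>0$, so $v_1>0$ by \eqref{below}, and $\kappa F=1-v_1<1$. Therefore
$$\kappa\big(F^2-(1-q)^2\big)=\kappa(q-V_1)(F+1-q)\le2(q-V_1).$$
The bracket is then at least $2(V_1-V_0)$, and \eqref{pb} concludes.

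We turn to the example. With $f$ and $\rho$ from Proposition \ref{weight}, $a>0$ and small $\varepsilon>0$, let $\mu$ and $\nu$ have the densities $\varepsilon\rho$ and $\varepsilon f\rho$ on $(a,\infty)$, with their remaining mass at $a$. By \eqref{hardy}, $\mu$ satisfies ${\cal P}(1)$. From $(x-y)^2\ge\frac7{12}(x-a)^2-\frac75(y-a)^2$, we get
$$W_2^2(\mu,\nu)-1.36\chi_2^2(\nu|\mu)\ge\varepsilon\int_a^\infty\Big[\big(\tfrac7{12}-\tfrac75f\big)(x-a)^2-1.36(1-f)^2\Big]\rho\,dx+O(\varepsilon^2).$$
As $a\to0$, the integral tends to $-\int_0^\infty R_0\rho\,dx>0$. We choose $a$ small, then $\varepsilon$ small. Embedding $\R$ in $\R^d$ gives $K_d>1.36$.
\end{adem}

\section{Proof of Proposition \ref{path}}\label{spath}

For $0\le m\le\frac14$, let $z=\sqrt{3m}\in[0,0.867]$ and
$$\Psi_1(m)=Km\,\phi(z)^2,\qquad\phi(z)=1+0.0637z+0.0188z^2+0.0031z^3 .$$
For $m\ge\frac14$, let $M=m+\frac13$, $x=1/M$, $\xi=x-1\in(-1,\frac57]$ and
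\begin{gather*}
\sigma=-0.335+1.024\xi+0.108\xi^2-0.023\xi^3,\\
E=\tfrac14+\tfrac9{32}\sigma+0.0802\sigma^2,\qquad B=\tfrac83+\sigma+\tfrac1{42}\sigma^2,\qquad\Psi_2(m)=(2+E)M-1 .
\end{gather*}
The functions $\sigma,E,B$ are increasing and convex in $x$, and $-1.228\le\sigma\le0.444$. Hence $\Psi_2'=2+E-x\frac{dE}{dx}$ increases with $m$. One computes
$$\Psi_2'(\tfrac14)>1.69,\quad\Psi_2'(\tfrac23)<1.932,\quad\Psi_2(\tfrac23)>1,\quad0.3943<\Psi_2(\tfrac14)<0.3944<\Psi_1(\tfrac14).$$
In particular $\Psi_2(m)\ge\frac32m$.

We take $\Psi=\Psi_1$ on $[0,\frac14]$ and $\Psi=\max(\Psi_1(\frac14),\Psi_2)$ on $[\frac14,\infty)$. It suffices to prove \eqref{pa} and \eqref{pb} for $\Psi_1$ and $\Psi_2$ on their own intervals, with $m>0$. From now on $\Psi$ denotes the relevant one of these two functions, and $\gamma=K\Psi/\Psi'^2$, so that ${\cal E}(V)=p^2/\gamma$. The numerical information that we need is contained in two lemmas, which are proved at the end of the section.

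\begin{alem}\label{small}
For $0<m\le\frac14$, set $\omega=0.315+0.149z$, $\Delta=6(1+\omega)-2z(2+\omega)$ and
\begin{gather*}
G=0.255z+0.068z^2-0.021z^3,\qquad L=0.1875-0.1675z-0.0394z^2+0.0269z^3,\\
\eta=\frac{z(2+\omega)}\Delta,\quad\ell=\frac{2\eta^2}{9(1-\eta)},\quad a_0=\frac{3(1-\omega-z\omega)^2}\Delta,\quad a_1=\frac{3z(1+z)\omega^2}\Delta .
\end{gather*}
Then $0<\eta\le\frac12$, $L>0$ and
\begin{gather}
\gamma\ge(1-G)m,\qquad\Psi\ge(1+2G+2L)m,\label{s1}\\
G+\ell L\le\eta-a_1,\qquad a_0\le(1-\tfrac49\eta-\ell)L.\label{s2}
\end{gather}
\end{alem}

\begin{alem}\label{large}
For $m\ge\frac14$ we have $\gamma\ge M/B$, and $\gamma\ge1.001M/B$ if $m\le\frac23$. Moreover,
\begin{equation}\label{l1}
\forall u>0,\qquad E\Big(1+\frac6u\Big)^2+\frac{2(u+2)^2}B\ge10+3u .
\end{equation}
\end{alem}

Taking $u=2$ gives $E-1+2/B\ge0$. Together with \eqref{s1}, this shows that
\begin{equation}\label{one}
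\Psi+2\gamma\ge3m\quad\mbox{for all }m>0.
\end{equation}

\paragraph{Calibrations.} We prove \eqref{pa} by the classical method of adding a total derivative. Write $\zeta=(1-r)^+$. Let $\Lambda\in\R$, and let $D$ be a $C^1$ function, smooth near $0$, with $D(0)=D'(0)=0$. Put
$$\Omega=U+D,\qquad P=\Omega'=\zeta+D',\qquad Q=\frac{\Lambda\alpha-\Omega+r\Omega'}{r^2}.$$
For $r\le1$, one has $Q=\Lambda(1-\frac23r)-\frac12+(D/r)'$. We call $(\Lambda,D)$ {\it $\vartheta$-admissible} if $P,Q\ge0$ and $PQ\ge\vartheta\zeta^2$ on $(0,V_1]$. In this case, differentiating $\Omega(tV_t)/t$ gives
$$\Omega(V_1)-V_0+\Lambda m=\int_0^1\big(P(tV_t)\dot V_t+Q(tV_t)V_t^2\big)dt\ge\sqrt{2\vartheta}\,p .$$
Since $p^2/\gamma=\sup_{\vartheta>0}(2\sqrt{2\vartheta}\,p-2\vartheta\gamma)$, inequality \eqref{pa} follows if, for each $\vartheta>0$, we find a $\vartheta$-admissible pair such that
\begin{equation}\label{goal}
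2\Lambda m+2D(V_1)\le\Psi+2\vartheta\gamma .
\end{equation}
We distinguish four cases. Three of them use the functions
$$D_{\eta,y}(r)=\frac{r^2(\eta-br)}{1+yr},\qquad b=\frac{1+2\eta}6,\qquad D_{\eta,y}'(r)=r\,\frac{\eta(2+yr)-br(3+2yr)}{(1+yr)^2}.$$
Since $((\frac1r+y)D_{\eta,y})'=\eta-2br$, for any $\delta\in\R$ we have, on $(0,1]$,
\begin{equation}\label{fam}
D=\delta D_{\eta,y},\quad\Lambda=\tfrac32+\delta(1-\eta)\quad\Longrightarrow\quad Q=(1+\delta)\zeta-yD' .
\end{equation}

\paragraph{Case 1: $m\le\frac14$ and $\vartheta\ge1$.}
We use the notation of Lemma \ref{small} and set $c=\frac{1-\eta}{2\eta}$. Let us first check that, for $r\in[0,1]$ and $y>0$,
\begin{equation}\label{lam}
yD_{\eta,y}'\le\lambda\zeta,\qquad\mbox{where }\lambda=\lambda(y)=\frac{\eta y}{y+c}\le\frac49\eta+\ell y .
\end{equation}
The last bound is $\frac X{1+X}\le\frac{4+X}9$ with $X=y/c$. Since $\eta\le\frac12$, we have $3bc\ge\frac1{4\eta}$, so that
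\begin{align*}
(1+yr)^2\big(\eta\zeta-(y+c)D_{\eta,y}'\big)&=\tfrac{1-\eta}3r^3y^2-\big(\tfrac\eta2-2bcr\big)r^2y+\eta-r+3bcr^2\\
&\ge\frac{r^3y^2}6-\frac{(3\eta^2-r)r^2y}{6\eta}+\frac{(2\eta-r)^2}{4\eta}.
\end{align*}
This is nonnegative if $r\ge3\eta^2$. If $r<3\eta^2$, the discriminant in $y$ is nonpositive, because $3\eta^2-r\le2\eta-r$ and $r\le6\eta$. This proves \eqref{lam}.

By continuity, there is $\tau\ge0$ such that $\tau=(1-\lambda(y))(\vartheta-1)$ with $y=1+\tau$. As $b\ge\frac23\eta$, the function $D_{\eta,y}$ increases up to a point $r_0\le1$, where its derivative vanishes. Let $d_0=D_{\eta,y}(r_0)$. We take \eqref{fam} with $\delta=\vartheta-1$ on $[0,r_0]$, and keep $D$ constant afterwards.

On $[0,r_0]$, we have $P>0$ for $r<1$ and, by \eqref{lam},
$$PQ-\vartheta\zeta^2=(\vartheta-1)D'\,(\lambda\zeta-yD_{\eta,y}')\ge0.$$
On $[r_0,1]$, we have $P=\zeta$, and $Q-\vartheta\zeta=(\vartheta-1)(2br-\eta-d_0/r^2)$ is nondecreasing and vanishes at $r_0$. On $[1,\infty)$, $r^2Q$ is constant. So the pair is $\vartheta$-admissible. By \eqref{s1}, inequality \eqref{goal} holds as soon as
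\begin{equation}\label{c1}
\tau\,(d_0/m-\eta+G)\le(1-\lambda)L .
\end{equation}

We claim that $\tau D_{\eta,1+\tau}(r)\le m(a_0+a_1\tau)$ for all $r,\tau>0$. This is equivalent to
$$\eta\le br+\frac{m(a_0+a_1\tau)(1+r+\tau r)}{\tau r^2},$$
whose right-hand side is convex in $(\ln r,\ln\tau)$. Consider the point $r=z$, $\tau=\frac{1-\omega-z\omega}{z\omega}>0$, at which $1+yr=1/\omega$. Using $b=(1+\omega)/\Delta$, $\eta-bz=z/\Delta$ and $z^2=3m$, we find that the two sides of the claim and their first derivatives agree at this point. The claim follows by convexity. With \eqref{s2}, it bounds the left-hand side of \eqref{c1} by $(1-\frac49\eta-\ell-\ell\tau)L$, which is at most $(1-\lambda)L$ by \eqref{lam}.

\paragraph{Case 2: $m\ge\frac14$, and $\vartheta\ge1$ or $V_1\ge1$.}
Write $s=\sqrt\vartheta=\frac{u(u+2)}{u+6}$ with $u>0$, and set $k=u-1$, $N=1+kr$ and
$$\Lambda=1+\frac{u^2(10+3u)}{2(u+6)^2}.$$
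Then $2\Lambda-2-s^2=s(1-s)\frac{1+k}{3+k}$ and $s-k=\frac{3(1-s)}{4+k}$. We define $D=\Omega-U$ by
$$\Omega=\frac\Lambda3(1-\zeta^3)-rY,\qquad Y=\zeta^2\Big(\Lambda-1+\frac{(2\Lambda-2-s^2)r}N\Big)\ \mbox{ on }[0,1],$$
and $\Omega=\Lambda/3$ on $[1,\infty)$. Then $P=Q=0$ on $[1,\infty)$, while $Q=-Y'$ and $P=\Lambda\zeta^2-Y+rQ$ on $(0,1)$. Introduce the positive functions
$$S=3+k+2kr,\qquad T=4+2k+k(3+k)r,\qquad\theta=\frac{\zeta S}{(3+k)N^2}$$
on $(0,1)$. A direct computation gives
\begin{gather*}
\frac Q\zeta=s-s(1-s)\theta,\qquad\frac P\zeta=1-(1-s)r\Big(1+\frac{s\theta T}S\Big),\\
\frac{PQ}{\zeta^2}-s^2=s(1-s)^2\,\frac{r\theta T}S\Big[s\theta+\frac{k(1+k)\zeta}{(4+k)T}\Big].
\end{gather*}
The bracket is nonnegative if $k\ge0$. If $-1<k<0$, then $S\ge2N$ and $T\ge2N$, so $\frac{ST}{(7+k)N^2}\ge\frac47\ge\frac{|k|}{4+k}$. Since $s\theta=\frac{(1+k)\zeta S}{(7+k)N^2}$, the bracket is again nonnegative. Thus $PQ\ge\vartheta\zeta^2$, and $P,Q>0$ on $(0,1)$ by continuity, as $P(0)=1$.

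If $s\ge1$, then $P\ge\zeta$ and $D$ is nondecreasing. So, under either assumption of this case, $D(V_1)\le D(1)=\frac\Lambda3-\frac12$. As $\gamma\ge M/B$, inequality \eqref{goal} follows from $2\Lambda-2\le E+2s^2/B$, which is \eqref{l1}.

\paragraph{Case 3: $\vartheta\le1$, and either $m\le\frac14$, or $m\ge\frac14$ and $\sigma\ge0$.}
Let $e=\min(V_1,1)$ and $\eta=\frac{e(3+2e)}{12-4e^2}$, so that $b=\frac{2+e}{12-4e^2}\le\frac38$ and $D_{\eta,1}(e)=\frac{e^3}{12-4e^2}$. On $[0,e]$,
$$0\le D_{\eta,1}'=2b(e-r)\frac{r\,(r+\frac{3+2e}{2+e})}{(1+r)^2}\le\zeta .$$
We take \eqref{fam} with $y=1$ and $\delta=\vartheta-1$ on $[0,e]$, and keep $D$ constant afterwards. On $[0,e]$, we have $P,Q\ge0$ and $PQ-\vartheta\zeta^2=\delta^2D'_{\eta,1}(\zeta-D'_{\eta,1})\ge0$. If $V_1>1$, then $P=Q=0$ on $[1,\infty)$. So the pair is $\vartheta$-admissible.

Both sides of \eqref{goal} are affine in $\vartheta$. For $\vartheta=1$ the inequality is \eqref{one}, and for $\vartheta=0$ it reads
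$$e^3+(6-2e^2)\Psi-3(2+e)m\ge0 .$$
The left-hand side is affine in $(m,\Psi)$, increasing in $\Psi$, and nonnegative at $(0,0)$. At $(\frac14,\frac{11}{32})$ it equals $(e-\frac34)^2(e+\frac{13}{16})+\frac3{256}(9-8e)$, and at $(\frac13,\frac12)$ it equals $(1-e)^2(1+e)$. Its derivative in the direction $(1,\frac94)$ is $\frac32(1-e)(5+3e)$. All these quantities are nonnegative. We conclude because $\Psi\ge\frac{11}8m$ for $m\le\frac14$, $\Psi\ge\frac32m$ for $m\ge\frac14$, and $\Psi\ge\frac94m-\frac14$ when $\sigma\ge0$.

\paragraph{Case 4: $\vartheta\le1$, $V_1\le1$, $m\ge\frac14$ and $\sigma\le0$.}
Here $m\le\frac23$ and $0\le\xi\le0.32$. Write $\vartheta=(1-0.54\varepsilon)(1-4\varepsilon)$ with $0\le\varepsilon<\frac14$, and take \eqref{fam} with $\eta=\frac14$, $y=0$ and $\delta=-4\varepsilon$. Then $D=-\varepsilon r^2(1-r)\le0$, $\Lambda=\frac32-3\varepsilon$ and $Q=(1-4\varepsilon)\zeta$. Since $2r-3r^2\le0.54(1-r)$, we have $P\ge(1-0.54\varepsilon)\zeta$, and the pair is $\vartheta$-admissible.

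Let $g=1.001/B\le\gamma/M$. After division by $M$, inequality \eqref{goal} follows from
$$(E-1+2g)-2\varepsilon(4.54g+\xi-2)+4.32g\,\varepsilon^2\ge0 .$$
As $B\le\frac83$, we have $E-1+2g\ge0.002/B\ge0.00075$ and $4.32g\ge1.62$. Moreover,
$$4.54g+\xi-2\le\frac{4.545}{2.331+1.024\xi}+\xi-2\le0.03,$$
by convexity and the values at $\xi=0$ and $\xi=0.32$. Since $0.03^2\le0.00075\times1.62$, this ends the proof of \eqref{pa}.

\paragraph{Proof of \eqref{pb}.}
Let $V_1\le1$. By the Cauchy--Schwarz inequality, $p^2\le2(V_1-V_0)I$ with $I=\int_0^1V_t^2(1-tV_t)^2dt$. We have to show that $I\le\gamma$.

There is $t_0$ such that the constant path equal to $\kappa=V_{t_0}$ has the same $m$ as $V$, that is, $m=\kappa^2(1-\frac\kappa3)$. For $v\in[0,1]$, the derivative of
$$v\mapsto v^2(1-tv)^2-(1-2t_0\kappa)\,\alpha(tv)/t^2$$
is $4v(1-tv)(t_0\kappa-tv)$. Considering $t\le t_0$ and $t\ge t_0$ separately, we see that the value of this function at $V_t$ is at most its value at $\kappa$. Integrating in $t$, we get
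$$I\le\kappa^2\Big(1-\kappa+\frac{\kappa^2}3\Big)=(1-j(\kappa))m,\qquad j(\kappa)=\frac{\kappa(2-\kappa)}{3-\kappa},$$
where $j$ increases on $[0,1]$.

If $m\le\frac14$, then $j(\kappa)\ge j(\sqrt m)\ge0.6\sqrt m\ge0.3z\ge G$, and \eqref{s1} concludes. If $\frac14\le m\le\frac23$, convexity gives $B\le2.335+1.1\xi$, so that $m/\gamma\le\frac13(2.335+1.1\xi)(2-\xi)$. For $m\le\frac13$, this is at most $1.45$, while $\kappa\ge0.55$ and $1-j(\kappa)\le0.68$. For $m\ge\frac13$, it is at most $1.56$, while $\kappa\ge0.65$ and $1-j(\kappa)\le0.63$. In both cases $I\le\gamma$.

\begin{adem}[of Lemma \ref{small}]
All inequalities are for $z\in[0,0.867]$, and computed coefficients are rounded down. We have $\gamma=m/(\phi+z\phi')^2$, and expansion gives
$$1-(1-G)(\phi+z\phi')^2\ge z\big[0.00019+z(0.003943-0.009942z+0.007071z^2)\big],$$
since the terms of degree at least $4$ that we dropped from the bracket add up to more than $-10^{-5}$. The quadratic factor has a negative discriminant. Next,
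$$K\phi^2\ge1.375+0.175z+0.0572z^2+0.0118z^3=1+2G+2L$$
holds coefficient by coefficient. This proves \eqref{s1}.

The concave function $6(1+\omega)/(2+\omega)$ exceeds $3.4+0.16z$ at both ends of the interval. Hence $\eta\le z/(3.4-1.84z)\le\frac12$ and $\ell\le\frac29z^2/[(3.4-1.84z)(3.4-2.84z)]$. Now
$$0.02115(3.4-1.84z)(3.4-2.84z)-L\ge0.05699-0.16904z+0.12659z^2>0,$$
so that $\ell L\le0.0047z^2$. It remains to check that the following two polynomials are positive:
\begin{align*}
\tfrac\Delta z(\eta-a_1-G-0.0047z^2)&\ge0.005375-0.051208z+0.165074z^2\\&\quad-0.123395z^3-0.006258z^4,\\
\Delta\big((1-\tfrac49\eta)L-a_0-0.0047z^2\big)&\ge0.0717-0.307952z+0.348380z^2\\&\quad+0.063727z^3-0.179028z^4-0.009798z^5 .
\end{align*}
Divide the first right-hand side by $(z-0.2)^2$. The quotient is at least $0.1149-0.1259z-0.0063z^2>0$, and the remainder exceeds $0.0006$. Divide the second by $(z-0.52)^2$. The quotient is at least $0.2639-0.1305z-0.1893z^2-0.0098z^3>0$, and the remainder exceeds $0.0003$. This gives \eqref{s2} and $L>0$.
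\end{adem}

\begin{adem}[of Lemma \ref{large}]
We have $B\gamma/M=1+\Pi/\Psi'^2$, where $\Pi=KB(2+E-x)-(2+E-x\frac{dE}{dx})^2$ is a polynomial in $\xi$. Up to an error of at most $0.0008$ on $[-1,1]$, it equals
$$0.00675-0.00838\xi+0.01382\xi^2+0.01364\xi^3-0.02316\xi^4-0.00944\xi^5+0.00308\xi^6 .$$
For $-1\le\xi\le0$, it follows that $\Pi\ge\xi^2(0.01433-0.02316\xi^2+0.01252\xi^4)\ge0$. For $0\le\xi\le\frac57$, the terms of degrees $2$ to $5$ add up to at least $0.008\xi^2$. So $\Pi\ge0.00595-0.00838\xi+0.008\xi^2\ge0.00375\ge0.001\Psi'^2$. This proves the bounds on $\gamma$.

Let $v=2+\sigma\in[0.77,2.45]$ and
\begin{align*}
E_*&=\frac{v^3(14+3v)}{2(v+6)(v^2+12v+12)}=\frac14+\frac9{32}\sigma+\frac{39v^2+228v+180}{32(v+6)(v^2+12v+12)}\sigma^2,\\
B_*&=\frac{4(v+2)(v^2+12v+12)}{3(v^2+18v+40)}=\frac83+\sigma+\frac{v+4}{3(v^2+18v+40)}\sigma^2 .
\end{align*}
The convex function $u\mapsto E_*(1+6/u)^2+2(u+2)^2/B_*-10-3u$ has a double zero at $u=v$, so it is nonnegative. We have $E\ge E_*$, because $2.5664v^3+7.1952v^2-12.4224v+4.7808$ is positive and increasing for $v\ge0.7$. We have $B\le B_*$, because $v^2+4v\le16$. Hence \eqref{l1} holds.
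\end{adem}

\section{Proof of Proposition \ref{weight}}\label{sweight}

We build $\rho$ from a prescribed ground state. Let $x_0^2=\frac{68}{35}$. For $x\le x_0$, put $\tau=x^2/x_0^2$, so that $R_0=\frac{119}{75}(\tau-\frac67\tau^2)$. Let $\psi_1(x)=\sqrt{289/375}\;g(\tau)$, where
$$g(\tau)=\tau-0.09285\tau^2-0.02078\tau^3-0.00489\tau^4-0.0014\tau^5-0.00047\tau^6-0.00018\tau^7 .$$
Then $g'>0$ on $[0,1]$ and
$$\psi_1'^2-\psi_1^2-R_0=\tfrac{119}{75}\big(\tau g'^2-\tfrac{17}{35}g^2-\tau+\tfrac67\tau^2\big).$$
The last polynomial only contains the degrees $2$ to $14$. Its coefficients of degrees $2$ to $13$ all exceed $10^{-6}$, and that of degree $14$ exceeds $-2\cdot10^{-8}$. So it is nonnegative on $[0,1]$.

For $x\ge x_0$, we have $R_0=1.36-\frac7{12}x^2$. With $y=x^2$ and $u=1/(y+1.6)\in(0,0.283]$, let
$$\psi_2(x)=\sqrt{\tfrac7{12}\big(y-\tfrac{233}{175}+\delta\big)},\qquad\delta=1.318u+1.71u^3 .$$
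Then $\psi_2'>0$, and $\psi_2'^2-\psi_2^2-R_0$ has the sign of
\begin{align*}
y\big(1+\tfrac{d\delta}{dy}\big)^2-\big(y-\tfrac{233}{175}+\delta\big)(1+\delta)\ge\ &0.0134-0.0904u+0.7704u^2-5.2202u^3+9.129u^4\\&+13.52u^5-24.57u^6+26.3u^7-42.2u^8 .
\end{align*}
When we divide the right-hand side by $(u-0.235)^2$, the quotient exceeds $0.2$ and the remainder exceeds $0.0009$ on $[0,0.283]$. Thus
\begin{equation}\label{super}
R_0\le\psi_1'^2-\psi_1^2\ \mbox{ on }(0,x_0),\qquad R_0\le\psi_2'^2-\psi_2^2\ \mbox{ on }(x_0,\infty).
\end{equation}
Moreover, $\psi_1(x_0)^2<0.59604<0.59610<\psi_2(x_0)^2$, so that $\theta=\psi_1(x_0)/\psi_2(x_0)<1$.

Let $\psi=\psi_1$ on $(0,x_0]$ and $\psi=\theta\psi_2$ on $[x_0,\infty)$, and define
$$J(x)=\exp\Big(-\int_0^x\frac{\psi(s)}{\psi'(s)}ds\Big),\qquad\rho=\frac J{\psi'} .$$
Then $J'=-\rho\psi$. We have $\rho(x)=O(1/x)$ at $0$, and $\rho$ has Gaussian decay at infinity since $\psi/\psi'\sim x$. If $\varphi(a)=0$, the usual ground state computation gives
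$$\Big(\frac{\varphi^2J}\psi\Big)'=\rho\Big(\varphi'^2-\varphi^2-\Big(\varphi'-\varphi\frac{\psi'}\psi\Big)^2\Big)\le\rho(\varphi'^2-\varphi^2),$$
and \eqref{hardy} follows by integration. Finally, $(J\psi)'=\rho(\psi'^2-\psi^2)$, and $J\psi$ vanishes at $0$ and at infinity. By \eqref{super},
$$\int_0^\infty R_0\rho\,dx\le J(x_0)\psi(x_0)\,(1-\theta^{-2})<0,$$
which is \eqref{neg}.

\section{Proof of Theorem \ref{tens}}\label{stens}

By Theorem 1.1 of \cite{jou}, ${\cal T}_\chi(C_i)$ implies ${\cal P}(C_i)$. By tensorization of the Poincar\'e inequality (\cite{book}, Section 4.3), the product measure satisfies ${\cal P}(\max_iC_i)$. Theorem \ref{main} then gives ${\cal T}_\chi(\frac{11}8\max_iC_i)$.

\begin{thebibliography}{10}
\bibitem{book} D. Bakry, I. Gentil and M. Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{bgl} S. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, {\it J. Math. Pures Appl.} 80 (2001), 669--696.
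\bibitem{ding} Y. Ding, A note on quadratic transportation and divergence inequality, {\it Statist. Probab. Lett.} 100 (2015), 115--123.
\bibitem{eva} L. C. Evans, {\it Partial Differential Equations}, Amer. Math. Soc., 1998.
\bibitem{jou} B. Jourdain, Equivalence of the Poincar\'e inequality with a transport-chi-square inequality in dimension one, {\it Electron. Commun. Probab.} 17 (2012), no. 43.
\bibitem{led} M. Ledoux, Remarks on some transportation cost inequalities, preprint, 2018.
\bibitem{liu} Y. Liu, The Poincar\'e inequality and quadratic transportation-variance inequalities, {\it Electron. J. Probab.} 25 (2020), no. 1.
\bibitem{pey} R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, {\it ESAIM Control Optim. Calc. Var.} 24 (2018), 1489--1501.
\bibitem{vil} C. Villani, {\it Topics in Optimal Transportation}, Amer. Math. Soc., 2003.
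\end{thebibliography}
\end{document}
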